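\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title[]{Finite Dimensional $p$-Bergman Spaces and Algebraicity of Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiegerinck's zero-or-infinity dichotomy for the $p$-Bergman spaces of pseudoconvex domains is known to fail for $p\ge2$. We prove a positive result for $p<2$. If $\Omega\subset\C^2$ is pseudoconvex and $2\le\dim A^p(\Omega)<\infty$ for a single $p<2$, then the complement of a complex curve in $\Omega$ is biholomorphic to an affine algebraic surface, and $A^2(\Omega)=\{0\}$. In particular, a finite-volume pseudoconvex domain in $\C^2$ with one nonconstant holomorphic function in some $L^s$ has $\dim A^p=\infty$ for every $p<2$. The range $p<2$ is sharp. In $\C^n$ we prove the same alternative between algebraicity and infinite dimension for small $p$, provided some $A^s(\Omega)$ has rank at least $n-1$. No regularity of the boundary is assumed.
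\end{abstract}

\maketitle

\section{Introduction and Main Results}

For a domain $\Omega\subset\C^n$ and $0<p<\infty$, let $A^p(\Omega)$ be the space of holomorphic functions on $\Omega$ that are $p$-integrable with respect to Lebesgue measure. Wiegerinck \cite{Wi} showed that $\dim A^2(\Omega)\in\{0,\infty\}$ for planar domains, and that this fails for certain nonpseudoconvex domains in $\C^2$. For pseudoconvex domains the dichotomy was confirmed in the Reinhardt case \cite{En}, for balanced domains in $\C^2$ \cite{PZ}, for classes of Hartogs domains \cite{Ju,Bo}, and in the presence of a smooth boundary point of finite type \cite{GHH}.

It is now known to fail in general. Yuan \cite{Yu} found a pseudoconvex domain in $\C^2$ with $\dim A^2=1$, and examples of every finite dimension in $\C^n$, $n\ge3$. For each $p>2$ and $m\ge1$, Bhat--Ganguly--Nandi \cite{BGN} constructed a strongly pseudoconvex domain of finite volume with $\dim A^p=m$. They ask which geometric hypotheses force infinite dimension, and how this depends on the exponent.

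The range $p<2$ is of a different nature. Simple poles are locally $p$-integrable, so the complement of a finite set in $\C$ can already have a nonzero finite-dimensional $p$-Bergman space. Bhat--Nandi gave sufficient conditions for infinite dimension when $1\le p<2$ \cite{BN1}, and proved the dichotomy for balanced domains in $\C^2$ when $1\le p<4$ \cite{BN2}. To our knowledge, there has been no description of the general pseudoconvex domains on which $A^p$ is finite-dimensional. A model for one is the classical fact that a Riemann surface carries only a finite-dimensional space of integrable holomorphic quadratic differentials exactly when it is an algebraic curve \cite{GL}.

\subsection{Main Results}
By a \emph{hypersurface} we mean a closed analytic subset of pure codimension one, possibly empty. We call $\Omega$ \emph{essentially algebraic} if there is a hypersurface $H\subset\Omega$ such that $\Omega\setminus H$ is biholomorphic to a smooth affine algebraic variety. Our first theorem says that in $\C^2$, below the exponent $2$, only such domains have finite-dimensional $p$-Bergman spaces of dimension at least two.

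\begin{theorem}\label{th:two}
Let $\Omega\subset\C^2$ be a pseudoconvex domain with $\dim A^s(\Omega)\ge2$ for some $s>0$. Then exactly one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\Omega$ is essentially algebraic, $\dim A^p(\Omega)<\infty$ for every $p>0$, and $A^2(\Omega)=\{0\}$.
\item $\dim A^p(\Omega)\in\{0,\infty\}$ for every $0<p<2$, and $\dim A^p(\Omega)=\infty$ for all sufficiently small $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:volume}
Let $\Omega\subset\C^2$ be a pseudoconvex domain of finite volume. Then either $A^s(\Omega)=\C$ for every $s>0$, or $\dim A^p(\Omega)=\infty$ for every $0<p<2$.
\end{corollary}

The dichotomy in (b) extends neither to $p=2$ nor to any $p>2$; see Example~\ref{ex:sharp}.

For the result in higher dimensions, define the \emph{rank} of $A^s(\Omega)$ as the largest generic rank of a map $(f_1/f_0,\dots,f_k/f_0)$ with $f_j\in A^s(\Omega)$ and $f_0\not\equiv0$. Thus the rank is at least one exactly when $\dim A^s(\Omega)\ge2$. The space $A^2(\Omega)$ has rank $n$ exactly when the Bergman metric is defined near some point.

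\begin{theorem}\label{th:n}
Let $n\ge2$ and let $\Omega\subset\C^n$ be a pseudoconvex domain such that $A^s(\Omega)$ has rank at least $n-1$ for some $s>0$. Then exactly one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\Omega$ is essentially algebraic, $A^2(\Omega)=\{0\}$, and there is a constant $C$ with $\dim A^p(\Omega)\le(1+C/p)^n$ for all $p>0$.
\item $\dim A^p(\Omega)=\infty$ for all sufficiently small $p$.
\end{enumerate}
If $A^s(\Omega)$ has rank $n$, then in case {\rm(b)} we have $\dim A^p(\Omega)=\infty$ for all $0<p<2s/(s+2n)$.
\end{theorem}

The proof of Theorem~\ref{th:n} follows the general plan of the compactification theorems of Siu--Yau \cite{SY}, Mok \cite{Mok} and Demailly \cite{De2}: one bounds vanishing orders, maps the manifold into an algebraic variety, and shows that little is omitted. Those theorems, like Song's recent algebraization outside a hypersurface \cite{So}, start from a metric or an exhaustion function with controlled growth. Here the only input is the dimension of one function space. To control the omitted set we extend a function with a simple pole from a curve, an idea used by Ning--Zhang--Zhou \cite{NZZ} to show that $p$-Bergman kernels of bounded pseudoconvex domains are exhaustive for $p<2$. In the opposite direction, finiteness theorems for $L^p$ spaces on affine varieties were obtained by Chen--Xiong \cite{CX}. The vanishing of $A^2$ in (a) has a topological cause.

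To reach the full range $p<2$ in Theorem~\ref{th:two}, we show that infinite dimension propagates from one exponent to all the others (Proposition~\ref{prop:propagation}). An infinite-dimensional $A^s(\Omega)$ contains functions vanishing to arbitrarily high order. Either their common zeros are isolated, or they fill out the level curves of a meromorphic function on $\Omega$. In the second case we extract high roots of these functions. This makes the weight needed for extension from a level curve arbitrarily small, and a small weight is absorbed by H\"older's inequality when $p<2$.

We do not settle Yuan's question \cite{Yu} whether $2\le\dim A^2(\Omega)<\infty$ can occur for a pseudoconvex domain in $\C^2$. Section~\ref{sec:app} shows that the answer is negative for pluricanonical forms of each weight $m\ge2$. We also leave open whether the first alternative in Corollary~\ref{cor:volume} ever occurs, and whether the full range $p<2$ can be reached when $n\ge3$.

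\section{Weighted Estimates}\label{sec:tools}

We will pass to curves and to covering spaces, so we work on a Stein manifold $M$ of dimension $n$ with a nowhere vanishing holomorphic $n$-form $\omega$. Let $dV=|\omega|^2$ be the associated measure, normalized to be Lebesgue measure when $\omega=dz_1\wedge\dots\wedge dz_n$. The complement of a hypersurface in $M$ is again Stein. If $G:M\to\C^k$ has rank $k$ along a fiber $Z$, then $Z$ carries the form $\omega/(dG_1\wedge\dots\wedge dG_k)$. We write $d\sigma$ for the corresponding measure. By Fubini's theorem, a function that is integrable on $M$ is $d\sigma$-integrable on almost every regular fiber.

We use H\"ormander's theorem in the following form \cite{De1,Bl}. Let $\varphi$ be plurisubharmonic on $M$, and let $\alpha$ be a smooth $\dbar$-closed $(0,1)$-form such that $i\bar\alpha\wedge\alpha\le B\,i\partial\dbar\varphi$ for a locally bounded function $B\ge0$. If $Be^{-\varphi}$ is integrable, then there is $u$ with
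\begin{equation}\label{eq:hormander}
\dbar u=\alpha,\qquad \int_M|u|^2e^{-\varphi}\,dV\le\int_MBe^{-\varphi}\,dV.
\end{equation}

For $r=2$ the next statement is Ohsawa's version \cite{Oh} of the Ohsawa--Takegoshi theorem. The passage to $r<2$ is the iteration of Berndtsson--P\u aun \cite{BP}, which we recall.

\begin{lemma}\label{lem:OT}
Let $G:M\to\C^k$ be holomorphic and of rank $k$ along $Z=G^{-1}(0)$. Let $\eta>0$ and $0<r\le2$. Let $\varphi$ be plurisubharmonic on $M$, and continuous if $r<2$. Every $v\in\OO(Z)$ with $I=\int_Z|v|^re^{-\varphi}d\sigma<\infty$ has an extension $F\in\OO(M)$ such that
\[
\int_M\frac{|F|^re^{-\varphi}}{(1+|G|^2)^{k+\eta}}\,dV\le C(k,\eta,r)\,I .
\]
\end{lemma}

\begin{proof}[Proof for $r<2$]
Assume $v\not\equiv0$. Let $M'\Subset M$ be a large Stein open set, and let $F_0$ be any holomorphic extension of $v$ to $M$. Given $F_\nu$, let $I_\nu$ be the integral above for $F_\nu$, taken over $M'$. Obtain $F_{\nu+1}$ from the case $r=2$ on $M'$, with the weight $\varphi+(1-\frac r2)\log(|F_\nu|^2+\varepsilon)$. If $\varepsilon$ is small, H\"older's inequality gives
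\[
I_{\nu+1}\le(CI)^{r/2}(2I_\nu)^{1-r/2}.
\]
Hence $\limsup I_\nu\le2^{2/r-1}CI$. Exhaust $M$ and pass to a normal limit.
\end{proof}

\begin{lemma}\label{lem:jets}
Let $\varphi$ be pluriharmonic on $M$, let $b>0$, and let $e,h_1,\dots,h_N\in\OO(M)$. Suppose that $x$ is an isolated zero of $h=(h_1,\dots,h_N)$, that $\ord_xh_i\ge m$ for all $i$, and that $e(x)\ne0$. Then for every polynomial $P$ in local coordinates at $x$ there is $F\in\OO(M)$ with
\[
\int_M\frac{|F|^2e^{-\varphi}}{(|e|+|h|)^{2b}}\,dV<\infty,\qquad\ord_x(F-P)>\frac{bm}2-n .
\]
\end{lemma}

\begin{proof}
Choose a coordinate ball about $x$ on whose closure $e\ne0$ and $h$ vanishes only at $x$. There is a smooth function $\chi$, compactly supported in this ball and equal to $1$ near $x$, which on the ball is a smooth function of $|h/e|^2$. Put
\[
\tilde\varphi=\varphi+b\log|h|+\tfrac b2\log(|e|^2+|h|^2).
\]
On the ball, $i\partial\dbar\tilde\varphi\ge\frac b2\,i\partial\dbar\log(1+|h/e|^2)\ge c\,i\partial\chi\wedge\dbar\chi$ for some $c>0$. Also $\tilde\varphi$ is bounded on the support of $\dbar\chi$. By \eqref{eq:hormander} there is $u\in L^2(e^{-\tilde\varphi}dV)$ with $\dbar u=P\dbar\chi$. Take $F=\chi P-u$. The integrability follows from $\tilde\varphi\le\varphi+2b\log(|e|+|h|)$. Near $x$ the function $u$ is holomorphic and $e^{-\tilde\varphi}\ge c'|z-x|^{-bm}$, so $2\ord_xu-bm>-2n$.
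\end{proof}

From now on $\Omega\subset\C^n$ is a pseudoconvex domain. Let $\PP$ be the set of plurisubharmonic functions $\psi\not\equiv-\infty$ on $\Omega$ with $\int_\Omega e^\psi dV<\infty$. This set is closed under convex combinations and finite maxima. It contains $s\log|f|$ for every nonzero tuple $f$ of elements of $A^s(\Omega)$.

\begin{lemma}\label{lem:holder}
Let $H\subset\Omega$ be a hypersurface and let $F\in\OO(\Omega\setminus H)$.
\begin{enumerate}[\rm(i)]
\item Let $0<p<2$, $a=\frac2p-1$ and $\psi\in\PP$. If $\int|F|^2e^{-a\psi}dV<\infty$, then $F$ extends to an element of $A^p(\Omega)$.
\item If $H=\{g=0\}$ with $g\in\OO(\Omega)$, and $F\in L^r_{\rm loc}(\Omega)$, then $g^kF$ extends holomorphically to $\Omega$ for every integer $k\ge2/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\psi$ is locally bounded above. So $F\in L^2_{\rm loc}(\Omega)$, and $F$ extends across $H$. By H\"older's inequality,
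\begin{equation}\label{eq:holder}
\int|F|^p\le\Bigl(\int|F|^2e^{-a\psi}\Bigr)^{p/2}\Bigl(\int e^\psi\Bigr)^{1-p/2}.
\end{equation}
In (ii), the submean inequality on polydiscs gives $|F|\le C\operatorname{dist}(\cdot,H)^{-2/r}$ near each smooth point of $H$. Thus $g^kF$ is bounded near such points. The remaining points form an analytic set of codimension at least two.
\end{proof}

\section{Essentially Algebraic Domains}\label{sec:alg}

We first treat spaces of rank $n$. The proof of algebraicity has two parts:
\begin{itemize}
\item finite dimension at one small exponent bounds the dimension at every exponent, and this places $\Omega$, minus a hypersurface, inside an algebraic variety;
\item if the image had a boundary point, we could produce an integrable function with a pole there, which is impossible.
\end{itemize}
We then prove the converse, and finally reduce rank $n-1$ to rank $n$.

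\subsection{Spaces of Rank $n$}
In this subsection we assume that $n\ge2$, that $A^s(\Omega)$ has rank $n$, and that
\begin{equation}\label{eq:assumption}
\dim A^p(\Omega)<\infty\quad\text{for some }0<p<\frac{2s}{s+2n}.
\end{equation}
Choose $f=(f_0,\dots,f_n)$ with entries in $A^s(\Omega)$ such that $\Phi=(f_1/f_0,\dots,f_n/f_0)$ has generic rank $n$. Let $J=\det(f,\partial_1f,\dots,\partial_nf)$, so that $\det\Phi'=J/f_0^{n+1}$. Then $\Phi$ is locally biholomorphic on the Stein domain
\[
\Omega_0=\Omega\setminus\{f_0J=0\}.
\]

\begin{proposition}\label{prop:bounds}
The fibers of $\Phi:\Omega_0\to\C^n$ have at most $\dim A^p(\Omega)$ points. There is a constant $C$ such that $\dim A^q(\Omega)\le(1+C/q)^n$ for all $q>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:assumption}, $a=\frac2p-1>\frac{2n}s$. Fix $\eta,\theta>0$ with $2(n+\eta)/s+\theta=a$. Let $y\in\Omega_0$, and let $\psi\in\PP$ be finite on the fiber through $y$. Apply Lemma~\ref{lem:OT} on $\Omega_0$ with
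\[
r=2,\qquad G=\Phi-\Phi(y),\qquad\varphi=2(n+\eta)\log|f_0|+\theta\psi .
\]
Since $1+|G|^2\le C|f|^2/|f_0|^2$, we obtain a function $F$, equal to $1$ at $y$ and to $0$ on the rest of the fiber, such that
\begin{equation}\label{eq:F}
\int|F|^2|f|^{-2(n+\eta)}e^{-\theta\psi}\,dV<\infty .
\end{equation}
The weight here is $e^{-a\tilde\psi}$, where $\tilde\psi$ is a convex combination of $s\log|f|$ and $\psi$. So $F\in A^p(\Omega)$ by Lemma~\ref{lem:holder}. The choice $\psi=s\log|f|$ gives the first assertion.

Fix $x\in\Omega$. Since $A^p(\Omega)$ is finite-dimensional, its nonzero elements vanish at $x$ to order at most some $N_0$. Let $0\not\equiv g\in A^q(\Omega)$ and take $\psi=q\log|g|$. Almost every fiber of $\Phi$ avoids the zeros of $g$, so a suitable $y$ exists. Now \eqref{eq:F} forces
\[
2N_0-\theta q\ord_xg>-2n .
\]
Thus $\ord_xg<C/q$ with $C=2(N_0+n)/\theta$. An element of $A^q(\Omega)$ is therefore determined by its Taylor polynomial of degree $\lfloor C/q\rfloor$ at $x$.
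\end{proof}

\begin{proposition}\label{prop:algebraic}
The domain $\Omega$ is essentially algebraic.
\end{proposition}

\begin{proof}
Throughout this proof $\Omega_0$ is equipped with the form $d\Phi_1\wedge\dots\wedge d\Phi_n$. Define
\[
\BB=\Bigl\{F\in\OO(\Omega_0):\ \|F\|=\int_{\Omega_0}\frac{|F|}{(1+|\Phi|^2)^{n+1}}\,\Phi^*dV<\infty\Bigr\}.
\]
The fibers of $\Phi$ have bounded cardinality. Hence the measure used here is finite, and $1,\Phi_1,\dots,\Phi_n\in\BB$.

\smallskip\noindent\emph{Step 1: an algebraic variety.}
In terms of Lebesgue measure on $\Omega$,
\[
\|F\|=\int|FJ^2|\,|f|^{-2n-2}\,dV .
\]
So for $F\in\BB$ the function $FJ^2$ lies in $L^1_{\rm loc}(\Omega)$. By H\"older's inequality it lies in $L^{s_1}(\Omega)$, where $1/s_1=1+(2n+2)/s$. In particular $J^2\in L^{s_1}(\Omega)$. With $\Theta=f_0^2J^4$ and $1/q=2/s_1+2/s$, Lemma~\ref{lem:holder}(ii) gives $\Theta\BB\subset A^q(\Omega)$. Thus $\BB$ is finite-dimensional. Moreover, $\Theta^k$ times a product of $k$ elements of $\BB$ belongs to $A^{q/k}(\Omega)$. By Proposition~\ref{prop:bounds}, such products span a space of dimension $O(k^n)$.

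Let $1,\Phi_1,\dots,\Phi_n,F_{n+1},\dots,F_N$ be a basis of $\BB$, and put
\[
\Psi=(\Phi,F_{n+1},\dots,F_N):\Omega_0\to\C^N .
\]
The Zariski closure $Y$ of $\Psi(\Omega_0)$ is irreducible, and its Hilbert function is $O(k^n)$. Hence $\dim Y=n$, and the projection $\pi:Y\to\C^n$ to the first $n$ coordinates is generically finite. Choose a nonzero polynomial $P$ such that $Y'=\{P\circ\pi\ne0\}\subset Y$ is a finite unramified covering of $\{P\ne0\}$. Then $Y'$ is a connected smooth affine variety. The set $\Omega_1=\Omega_0\setminus\{P\circ\Phi=0\}$ is the complement of a hypersurface in $\Omega$.

By Lemma~\ref{lem:OT} with $r=2$, $\eta=1$, $\varphi=0$ and $G=\Phi-w$, the space $\BB$ separates the points of each fiber $\Phi^{-1}(w)$. Therefore $\Psi$ maps $\Omega_1$ biholomorphically onto an open set $D\subset Y'$. It remains to prove that $D=Y'$.

\smallskip\noindent\emph{Step 2: a curve through a boundary point.}
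Suppose that $D\ne Y'$. Work in a local sheet of $\pi$ about a boundary point of $D$, and join a point of $D$ to a nearest point $y\notin D$. This gives points $x_\nu\in\Omega_1$ such that $\Psi(x_\nu)\to y\in Y'\setminus D$ and all $\Phi(x_\nu)$ lie on one complex line through $\pi(y)$. A unitary change of coordinates and a translation in $\C^n$ do not change $\BB$. We may thus assume that $\pi(y)=0$ and that the line is the first coordinate axis. Put
\[
Z=\{\Phi_2=\dots=\Phi_n=0\}\subset\Omega_0,\qquad d\mu=(1+|\Phi_1|^2)^{-3/2}|d\Phi_1|^2 .
\]
Then $\mu$ is a finite measure on the curve $Z$. Apply Lemma~\ref{lem:OT} with $r=1$, $G=(\Phi_2,\dots,\Phi_n)$, $\eta=\frac12$ and $\varphi=\frac32\log(1+|\Phi_1|^2)$. It shows that
\begin{equation}\label{eq:extend}
\begin{gathered}
\text{each }v\in\OO(Z)\cap L^1(\mu)\text{ extends to some }F\in\BB\\
\text{with }\|F\|\le C\|v\|_{L^1(\mu)}.
\end{gathered}
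\end{equation}

\smallskip\noindent\emph{Step 3: a function with a pole.}
Apply Lemma~\ref{lem:OT} on $Z$, with $r=2$, $G=\Phi_1-\Phi_1(x_\nu)$, $\eta=\frac12$ and $\varphi=0$. We obtain $g_\nu\in\OO(Z)$, bounded in $L^2(\mu)$, with $g_\nu(x_\nu)=1$ and $g_\nu=0$ at all other points over $\Phi(x_\nu)$. By \eqref{eq:extend}, the $g_\nu$ extend to a bounded sequence in $\BB$. So $g_\nu=\Lambda_\nu\circ\Psi$ for affine functions $\Lambda_\nu$ on $\C^N$ which, along a subsequence, converge to an affine function $\Lambda$. Put $g=\Lambda\circ\Psi|_Z$. Then $g\in L^1(\mu)$ by Fatou's lemma, and $g(x_\nu)\to\Lambda(y)=1$.

Let $x\in Z$ with $\Phi(x)=0$. Then $x\in\Omega_1$, so $\Psi(x)\ne y$. For large $\nu$, the point near $x$ over $\Phi(x_\nu)$ is therefore different from $x_\nu$, and $g_\nu$ vanishes there. Hence $g(x)=0$. It follows that $v=g/\Phi_1$ is holomorphic on $Z$. Since $\pi$ is a finite covering near $0$, the function $g$ is bounded where $|\Phi_1|$ is small. Thus $v\in L^1(\mu)$.

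By \eqref{eq:extend}, $v$ is the restriction of an affine function of $\Psi$, so the sequence $v(x_\nu)$ is bounded. But $|v(x_\nu)|=|g(x_\nu)|/|\Phi_1(x_\nu)|\to\infty$. This contradiction proves that $D=Y'$.
\end{proof}

\subsection{The Converse}

\begin{proposition}\label{prop:converse}
If $\Omega$ is essentially algebraic, then $A^2(\Omega)=\{0\}$, and there is a constant $C$ with $\dim A^q(\Omega)\le(1+C/q)^n$ for all $q>0$.
\end{proposition}

\begin{proof}
Identify $\Omega\setminus H$ with $Y=\overline Y\setminus E$, where $\overline Y$ is a projective manifold and $E$ is a simple normal crossing divisor.

Let $0\not\equiv g\in A^q(\Omega)$. In local coordinates $\zeta$ on $\overline Y$ with $E=\{\zeta_1\cdots\zeta_l=0\}$, write $|g|^qdV=e^u\,dV(\zeta)$. The function $u$ is plurisubharmonic off $E$, and $e^u$ is integrable. By the submean inequality, $u+\log|\zeta_1\cdots\zeta_l|^2$ is locally bounded above, so it extends plurisubharmonically across $E$. These local functions define a singular metric on $K_{\overline Y}+E$ with positive curvature current. Closed positive $(1,1)$-currents in a fixed class have bounded mass, and hence bounded Lelong numbers. So at a fixed $x\in Y$ we have $q\ord_xg\le C$, with $C$ independent of $q$ and $g$. This proves the dimension bound.

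Now suppose that $0\not\equiv g\in A^2(\Omega)$. The square-integrable form $\beta=g\,dz_1\wedge\dots\wedge dz_n$ extends holomorphically to $\overline Y$. Since $\dim E=n-1$, the step $F^n$ of the Hodge filtration on $H^n(E,\C)$ is zero \cite[8.2.4]{Del}. Hence the class of $\beta$ restricts to zero on $E$. By the exact sequence
\[
H^n_c(Y,\C)\to H^n(\overline Y,\C)\to H^n(E,\C),
\]
the form $\beta$ is cohomologous on $\overline Y$ to a closed form $\alpha$ with compact support in $Y$. Thus
\[
\int_Y\alpha\wedge\bar\alpha=\int_{\overline Y}\beta\wedge\bar\beta\ne0 .
\]
On the other hand, $Y$ is an open subset of $\C^n$. Extended by zero, $\alpha$ is a closed form on $\C^n$, so $\alpha=d\gamma$. Stokes' theorem gives $\int\alpha\wedge\bar\alpha=\int d(\gamma\wedge\bar\alpha)=0$, a contradiction.
\end{proof}

\subsection{Spaces of Rank $n-1$}

\begin{lemma}\label{lem:curve}
Let $Z$ be a connected open Riemann surface with a nowhere vanishing holomorphic $1$-form $\omega$. Let $\varphi_0$ be harmonic on $Z$, and suppose that $d\mu=e^{-\varphi_0}|\omega|^2$ is finite. Then $L^r(\mu)$ contains a nonconstant holomorphic function for some $0<r\le2$.
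\end{lemma}

\begin{proof}
Suppose first that $Z$ is a compact surface minus a finite set $S$. Near a puncture write $d\mu=e^udA(\zeta)$ with $u$ harmonic. The submean inequality shows that $u+2\log|\zeta|$ is bounded above. Hence $e^u\asymp|\zeta|^\gamma$ for some $\gamma$, and $\gamma>-2$ because $\mu$ is finite. So any nonconstant meromorphic function with poles only in $S$ lies in $L^r(\mu)$ for small $r$.

Otherwise the space of integrable holomorphic quadratic differentials on $Z$ is infinite-dimensional \cite{GL}. Choose two linearly independent ones, $e\,\omega^2$ and $h\,\omega^2$, and a point $x$ with $e(x)\ne0=h(x)$. Then $\psi=\log(|e|+|h|)+\varphi_0$ satisfies $\int e^\psi d\mu<\infty$. Lemma~\ref{lem:jets}, with $m=1$, $b=4$ and $\varphi=9\varphi_0$, gives $F\in\OO(Z)$ with $dF(x)\ne0$ and $\int|F|^2e^{-8\psi}d\mu<\infty$. By \eqref{eq:holder} for the measure $\mu$, we have $F\in L^{2/9}(\mu)$.
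\end{proof}

\begin{proposition}\label{prop:rank}
If $n\ge2$ and $A^s(\Omega)$ has rank $n-1$, then $A^{s/k}(\Omega)$ has rank $n$ for all large integers $k$.
\end{proposition}

\begin{proof}
Choose $f_0,\dots,f_{n-1}\in A^s(\Omega)$ such that $G=(f_1/f_0,\dots,f_{n-1}/f_0)$ has generic rank $n-1$ on $M=\Omega\setminus\{f_0=0\}$. By the theorems of Sard and Fubini, $G$ has a nonempty regular fiber on which $|f_0|^sd\sigma$ is a finite measure. Let $Z$ be a component of this fiber. Lemma~\ref{lem:curve} gives a nonconstant $v\in\OO(Z)\cap L^r(|f_0|^sd\sigma)$. Set $v=0$ on the other components, and put $d\nu=|f_0|^sdV$. Lemma~\ref{lem:OT}, with $\varphi=-s\log|f_0|$ and $\eta=1$, gives an extension $F\in\OO(M)$ with
\[
\int_M|F|^r(1+|G|^2)^{-n}\,d\nu<\infty .
\]
In particular $|F|^r|f_0|^{s+2n}\in L^1_{\rm loc}(\Omega)$. By Lemma~\ref{lem:holder}(ii), $f_0^kF$ is holomorphic on $\Omega$ for large $k$.

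Since $\int(1+|G|^2)^{s/2}d\nu<\infty$, H\"older's inequality gives $F\in L^{s/k}(\nu)$ for large $k$. This says that $f_0^kF\in A^{s/k}(\Omega)$. The functions $f_0^{k-1}f_j$, $0\le j<n$, belong to the same space. Finally, $(G,F)$ has rank $n$ at each point of $Z$ where $dv\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:n}}
\begin{proof}
By Proposition~\ref{prop:rank} we may assume that $A^s(\Omega)$ has rank $n$. If \eqref{eq:assumption} holds, then Propositions~\ref{prop:algebraic} and~\ref{prop:converse} give (a). Otherwise $\dim A^p(\Omega)=\infty$ for all $p<2s/(s+2n)$, which gives (b). The two cases are clearly exclusive.
\end{proof}

\section{Domains in $\C^2$}\label{sec:two}

In this section $\Omega\subset\C^2$ is pseudoconvex. Our aim is the following statement.

\begin{proposition}\label{prop:propagation}
If $\dim A^s(\Omega)=\infty$ for some $s>0$, then $\dim A^p(\Omega)\in\{0,\infty\}$ for every $0<p<2$.
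\end{proposition}

Write $U=A^s(\Omega)$, and assume that $\dim U=\infty$. We begin by studying the common zeros of those elements of $U$ that vanish to high order at a moving point. This is in the spirit of Ein--K\"uchle--Lazarsfeld \cite{EKL}.

\subsection{Common Zeros}

\begin{lemma}\label{lem:cases}
At least one of the following holds.
\begin{enumerate}[\rm(A)]
\item For every $m\ge1$ there are $x\in\Omega$ and $e,h_1,\dots,h_N\in U$ such that $e(x)\ne0$, $\ord_xh_i\ge m$ for all $i$, and $x$ is an isolated common zero of the $h_i$.
\item There are an open set $\Delta\subset\Omega$, which is a bidisc in holomorphic coordinates $(\tau,y)$, and functions $e_1,\dots,e_\rho\in U$, linearly independent on each disc $\{\tau=c\}$, such that every $h\in U$ can be written on $\Delta$ as
\begin{equation}\label{eq:expansion}
h=\sum_{\alpha=1}^\rho a^h_\alpha(\tau)\,e_\alpha
\end{equation}
with holomorphic functions $a^h_\alpha$.
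\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (A) fails for some $m$. Let $l$ be the largest dimension of the space of $(m-1)$-jets of elements of $U$ at a point. Choose a ball $B\subset\Omega$ and $u_1,\dots,u_l\in U$ whose $(m-1)$-jets are independent at each point of $B$. We may assume that some $e\in U$ has no zeros in $B$. For $h\in U$ there are unique $c^h_i\in\OO(B)$ such that
\[
h_x=h-\sum_ic^h_i(x)u_i\in U
\]
vanishes to order at least $m$ at $x$. The analytic set
\[
\mathcal Z=\{(x,z)\in B\times B:h_x(z)=0\text{ for all }h\in U\}
\]
contains the diagonal. It is a proper subset of $B\times B$, since $\dim U>l$. The germ at $x$ of the fiber $\mathcal Z_x$ is cut out by finitely many of the $h_x$. Since (A) fails, this germ has positive dimension. The restriction of $U$ to $\mathcal Z_x$ has dimension at most $l$.

The set $\mathcal Z$ has countably many irreducible components. So one of them, $\Sigma$, has a positive-dimensional fiber at $(x,x)$ for all $x$ in a set of positive measure. Then $\Sigma$ contains the diagonal strictly, and so $\dim\Sigma=3$. Both projections $\Sigma\to B$ are onto, so both are submersions at some smooth point of $\Sigma$. Near that point, the fibers of the first projection form a two-parameter family of curves. The second projection immerses each of these curves, and it maps a suitable one-parameter subfamily locally biholomorphically to $B$. This gives coordinates $(\tau,y)$ on a bidisc such that the restriction of $U$ to each disc $\{\tau=c\}$ has dimension at most $l$.

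Let $\rho$ be the largest of these dimensions, attained at $c_0$. Choose $e_1,\dots,e_\rho\in U$ and points $y_1,\dots,y_\rho$ with $\det(e_\alpha(c_0,y_\beta))\ne0$. Restrict $\tau$ to a small disc about $c_0$. Then \eqref{eq:expansion} holds by the maximality of $\rho$, and the coefficients are holomorphic by Cramer's rule.
\end{proof}

Suppose that (B) holds, and fix a value $c$ of $\tau$. Requiring all $a^h_\alpha$ to vanish to a given order at $c$ imposes finitely many linear conditions on $h$. Since $\dim U=\infty$, there are therefore arbitrarily large integers $m$ and functions $h\in U$ with
\begin{equation}\label{eq:leading}
h=(\tau-c)^m\bigl(g+O(\tau-c)\bigr),\qquad g=\sum_\alpha b_\alpha e_\alpha,\qquad b\in\C^\rho,\ |b|=1 .
\end{equation}

\begin{lemma}\label{lem:global}
In case {\rm(B)}, after shrinking $\Delta$, the coordinate $\tau$ can be chosen to be the restriction of a meromorphic function $t$ on $\Omega$.
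\end{lemma}

\begin{proof}
Consider linear differential operators of order at most $\rho$ that have meromorphic coefficients on $\Delta$ and annihilate $U$. By the symbol of such an operator we mean its part of order $\rho$, which is a binary form of degree $\rho$ on covectors.

One such operator is given by Wronskians in the variable $y$:
\[
Lu=\frac{W_y(e_1,\dots,e_\rho,u)}{W_y(e_1,\dots,e_\rho)} .
\]
Its symbol is $\lambda^\rho$, where $\lambda$ is the linear form defined by $\partial_y$. Let $Q$ be any such operator, and let $\kappa$ be its coefficient of $\partial_\tau^\rho$. Apply $Q$ to a function as in \eqref{eq:leading}, with $m\ge\rho$ and $c$ generic. The coefficient of $(\tau-c)^{m-\rho}$ in the result is a nonzero constant times $\kappa g$. Hence $\kappa\equiv0$, and the symbol of $Q$ is divisible by $\lambda$.

Now use the Euclidean coordinates of $\C^2$. The condition that $\sum_{|\beta|\le\rho}\kappa_\beta\partial^\beta$ annihilate $U$ is a linear system for the $\kappa_\beta$. Its coefficients $\partial^\beta h$ lie in the field $\mathcal M$ of meromorphic functions on $\Omega$. So its solutions on $\Delta$ are spanned by solutions with entries in $\mathcal M$. The greatest common divisor of the symbols of these global solutions is defined over $\mathcal M$. It is divisible by $\lambda$ and divides $\lambda^\rho$, so it is proportional to a positive power of $\lambda$. Consequently $\lambda$ is proportional to a linear form over $\mathcal M$. In other words, there is a nonzero meromorphic vector field $X$ on $\Omega$ that is a multiple of $\partial_y$ on $\Delta$.

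By \eqref{eq:expansion},
\[
X^jh=\sum_\alpha a^h_\alpha X^je_\alpha,\qquad0\le j<\rho .
\]
The determinant of this system is a nonzero multiple of $W_y(e_1,\dots,e_\rho)$. By Cramer's rule, each $a^h_\alpha$ extends meromorphically to $\Omega$. These functions are not all constant, since $\dim U>\rho$. Let $t$ be a nonconstant one, and shrink $\Delta$ so that $t$ can replace $\tau$ as a coordinate.
\end{proof}

\subsection{Proof of Proposition \ref{prop:propagation}}
\begin{proof}
Fix $0<p<2$ and put $a=\frac2p-1$, so that $2-ap=p$.

In case (A), apply Lemma~\ref{lem:jets} with $\varphi=0$ and $2b=as$. Since $s\log(|e|+|h|)\in\PP$, the resulting functions lie in $A^p(\Omega)$ by Lemma~\ref{lem:holder}. They realize all jets at $x$ of order at most $asm/4-2$. As $m$ is arbitrary, $\dim A^p(\Omega)=\infty$.

Now assume (B), with $\tau=t|_\Delta$ as in Lemma~\ref{lem:global}. Suppose that there is $0\not\equiv f\in A^p(\Omega)$. Remove a hypersurface from $\Omega$ to get a domain $\Omega'$ on which $f\ne0$ and $t$ is a holomorphic submersion. By Fubini's theorem, some fiber $\{t=c\}\subset\Omega'$ has a component $Z$ that meets $\Delta$ and satisfies
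\begin{equation}\label{eq:fubini}
\int_Z|f|^p\,d\sigma<\infty .
\end{equation}
Put $w=t-c$. Fix an integer $j\ge0$. We shall construct an element of $A^p(\Omega)$ that vanishes along $Z$ to order exactly $j$. This will prove the proposition.

By analytic continuation, \eqref{eq:expansion} holds in a neighborhood of all of $Z$, with $t$ in place of $\tau$. By \eqref{eq:leading}, there is a sequence of triples $(h,g,m)$ with $h,g\in U$, $m\to\infty$, and
\[
h=w^m\bigl(g+O(w)\bigr)\quad\text{near }Z .
\]
We suppress the index of the sequence. Passing to a subsequence, we may assume that the unit vectors $b$ converge. Then the functions $g$ converge locally uniformly to a function that does not vanish identically on $Z$. Set
\[
\psi_f=p\log|f|,\qquad\psi_g=s\log|g|,\qquad\psi_h=s\log|h|,\qquad\theta=\frac{2(j+2)}{sm},
\]
and
\[
\ell=\psi_g-\psi_f,\qquad\varphi=a\psi_f+\theta\ell+\log(1+e^{\theta\ell}).
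\]
On $\Omega'\setminus\{g=0\}$, the functions $\psi_f$ and $\ell$ are pluriharmonic, and $\varphi$ is smooth and plurisubharmonic. Let $Z_g=Z\setminus\{g=0\}$.

\smallskip\noindent\emph{Step 1: a function on the curve.}
We claim that for large $m$ there is $0\not\equiv v\in\OO(Z_g)$ with $\int_{Z_g}|v|^2e^{-\varphi}d\sigma<\infty$. We use a cutoff argument familiar from the strong openness problem \cite{GZ}.

Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. We have
\[
i\partial\dbar\varphi=\frac{\theta^2e^{\theta\ell}}{(1+e^{\theta\ell})^2}\,i\partial\ell\wedge\dbar\ell .
\]
So \eqref{eq:hormander} applies on $Z_g$ to $\alpha=f\,\dbar\bigl(\chi(\theta\ell)\bigr)$, with $B=C|f|^2\mathbf 1_{\{-2\le\theta\ell\le-1\}}$ and $C$ depending only on $\chi$. It gives $u$ with $\dbar u=\alpha$ and
\[
\int_{Z_g}|u|^2e^{-\varphi}\,d\sigma\le C'\int_{Z\cap\{\theta\ell\le-1\}}|f|^p\,d\sigma .
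\]
As $m\to\infty$, $\theta\ell\to0$ almost everywhere on $Z$. By \eqref{eq:fubini} and dominated convergence, the right-hand side tends to zero, while
\[
\int_{Z_g}|\chi(\theta\ell)f|^2e^{-\varphi}d\sigma=\int_{Z_g}\frac{\chi(\theta\ell)^2e^{-\theta\ell}}{1+e^{\theta\ell}}\,|f|^p\,d\sigma\longrightarrow\frac12\int_Z|f|^p\,d\sigma>0 .
\]
Thus $v=\chi(\theta\ell)f-u$ has the required properties for large $m$. Fix such an $m$, large enough that also $2\theta\le a$.

\smallskip\noindent\emph{Step 2: extension on a cyclic cover.}
The meromorphic function $\xi=h/(w^mg)$ is holomorphic near $Z_g$ and equals $1$ on $Z_g$. Let $M$ be obtained from $\Omega'$ by removing the zeros of $g$, the zeros and poles of $\xi$, and the components of $\{t=c\}$ other than $Z$. Then $M$ is the complement of a hypersurface in $\Omega$, and $M\cap\{w=0\}=Z_g$. The manifold
\[
\widetilde M=\{(z,\zeta)\in M\times\C:\zeta^m=\xi(z)\}
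\]
is a finite unramified covering of $M$, and hence Stein. We give it the pullback of $dz_1\wedge dz_2$. The function $G=\zeta w$ satisfies
\[
G^m=h/g .
\]
Its zero set consists of $m$ disjoint copies of $Z_g$. On each copy $\zeta$ is a constant root of unity and $dG=\zeta\,dw$, so the measure induced by $G$ is again $d\sigma$.

Take the datum $v$ on the copy where $\zeta=1$, and $0$ on the other copies. Lemma~\ref{lem:OT}, with $r=2$ and $\eta=1$, gives an extension $\widetilde F\in\OO(\widetilde M)$ such that
\[
\int_{\widetilde M}|\widetilde F|^2(1+|G|^2)^{-2}e^{-\varphi}\,dV<\infty .
\]
Define $F\in\OO(M)$ by summing over the sheets:
\[
F(z)=\sum_{\zeta^m=\xi(z)}G(z,\zeta)^j\,\widetilde F(z,\zeta).
\]
Near $Z_g$ we have $F=w^j(v+O(w))$, so $F$ vanishes along $Z$ to order exactly $j$. Since $|G|=|h/g|^{1/m}$ is the same on all sheets,
\begin{equation}\label{eq:final}
\int_M|F|^2(1+|G|^2)^{-j-2}e^{-\varphi}\,dV<\infty .
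\end{equation}

\smallskip\noindent\emph{Step 3: the weight.}
Let $\psi=\max\{\psi_f,\psi_g,\psi_h\}\in\PP$. By the choice of $\theta$,
\[
(j+2)\log(1+|G|^2)\le\theta(\psi-\psi_g)+C .
\]
Also
\[
\varphi=(a-2\theta)\psi_f+\theta\psi_g+\log(e^{\theta\psi_f}+e^{\theta\psi_g})\le(a-\theta)\psi+\theta\psi_g+\log2,
\]
because $a\ge2\theta$. Adding these two inequalities, we see that \eqref{eq:final} implies $\int_M|F|^2e^{-a\psi}dV<\infty$. By Lemma~\ref{lem:holder}, $F\in A^p(\Omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:two}}
\begin{proof}
The space $A^s(\Omega)$ has rank at least $1=n-1$, so Theorem~\ref{th:n} applies. Its first alternative gives (a). In its second alternative, $\dim A^p(\Omega)=\infty$ for all small $p$, and Proposition~\ref{prop:propagation} gives (b).
\end{proof}

\subsection{Examples}

\begin{example}
Let $S\subset\C$ have $k\ge3$ points, and let $1<p<2$. The space $A^p(\C\setminus S)$ consists of the rational functions that have at most simple poles on $S$, have no other poles, and are $O(z^{-2})$ at infinity. Hence $\dim A^p\bigl((\C\setminus S)^2\bigr)=(k-1)^2$. Thus case (a) of Theorem~\ref{th:two} occurs.
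\end{example}

\begin{example}\label{ex:sharp}
Yuan's domain \cite{Yu} in $\C^2$ is biholomorphic to a bundle of annuli of constant modulus over a once-punctured elliptic curve. Its Bergman space is $\C f_0$, where $f_0\,dz_1\wedge dz_2$ corresponds to $dt\wedge du/u$. Here $t$ is the flat coordinate on the elliptic curve and $u$ is the fiber coordinate. Since $|\wp|^{2/3}$ is integrable on the elliptic curve, both $f_0^3$ and $\wp f_0^3$ belong to $A^{2/3}$. So this domain falls under case (b), and yet $\dim A^2=1$.

For $p>2$, the domains of \cite{BGN} in $\C^2$ have $\dim A^2=\infty$, so they also fall under case (b). They have finite volume and $\dim A^p=m$. Hence the dichotomy in Theorem~\ref{th:two}(b) fails at every exponent $p\ge2$.
\end{example}

\section{An application to domains with square-integrable functions}\label{sec:app}

A single nonzero element of $A^2(\Omega)$ rules out the algebraic alternative in both theorems.

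\begin{proof}[Proof of Corollary \ref{cor:volume}]
Every $A^p(\Omega)$ contains the constants. If some $A^s(\Omega)$ contains a nonconstant function, then Theorem~\ref{th:two} applies. Case (a) is excluded because $1\in A^2(\Omega)$. In case (b), the value $0$ is excluded because $1\in A^p(\Omega)$.
\end{proof}

For an integer $m\ge1$, the map $f\mapsto f\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$ identifies $A^{2/m}(\Omega)$ with the space of $L^{2/m}$ holomorphic $m$-canonical forms. Its dimension is a biholomorphic invariant of $\Omega$, analogous to the $m$-th plurigenus of a compact manifold.

\begin{corollary}\label{cor:pluri}
Let $\Omega\subset\C^n$, $n\ge2$, be a pseudoconvex domain.
\begin{enumerate}[\rm(i)]
\item If $n=2$ and $\dim A^2(\Omega)\ge2$, then $\dim A^{2/m}(\Omega)=\infty$ for every $m\ge2$.
\item If the Bergman metric of $\Omega$ is defined near one point, then $\dim A^p(\Omega)=\infty$ for every $0<p<2/(n+1)$.
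\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $A^2(\Omega)\ne\{0\}$, so alternative (a) is excluded. For (i), take $0\not\equiv f\in A^2(\Omega)$. Then $f^m\in A^{2/m}(\Omega)$, and Theorem~\ref{th:two}(b) applies. For (ii), use Theorem~\ref{th:n} with $s=2$.
\end{proof}

Huang--Li \cite{HL} showed that a Bergman metric of constant positive holomorphic sectional curvature forces $\dim A^2<\infty$, and conjectured that no pseudoconvex domain in $\C^n$ has such a metric. Corollary~\ref{cor:pluri} does not decide this conjecture. It shows that a counterexample, like any domain answering Yuan's question, would have infinite plurigenera in all large weights. By Proposition~\ref{prop:converse}, neither can be essentially algebraic.

\end{document}
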